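\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\af}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\ld}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\HK}{\mathcal{HK}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\ui}{{\underline{i}}}
\newcommand{\uj}{{\underline{j}}}
\renewcommand{\Cap}{{\textstyle\bigcap}}
\renewcommand{\Cup}{{\textstyle\bigcup}}

\begin{document}
\pagestyle{plain}
\title{A short proof that the Khovanov-Lauda 2-category acts on the Huerfano-Khovanov categorification}
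\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the theorem of Hill and Sussan that, in characteristic two, the Khovanov-Lauda 2-category acts on the Huerfano-Khovanov categorification of $V_{2\om_k}$. After a deformation, the dot is a diagonal matrix and every other generator is a direct sum of all-ones matrices.
\end{abstract}

\maketitle

\section{Introduction}

The quantum group $\mathcal{U}_q(\mathfrak{sl}_n)$ is categorified by the 2-category $\KL$ of Khovanov and Lauda \cite{kl}; see also Rouquier \cite{r}. Its irreducible representation $V_{2\om_k}$ had been categorified earlier by Huerfano and Khovanov \cite{hk}, using modules over the arc algebras of \cite{k} and functors given by flat tangles. Hill and Sussan \cite{hs} supplied natural transformations between these functors, obtaining a 2-category $\HK_{k,n}$, and proved the following.

\begin{thm}
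Over any field of characteristic two, these natural transformations define a 2-functor $\Omega_{k,n}\colon\KL\to\HK_{k,n}$.
\end{thm}

We give a short proof in two steps. In Section~\ref{S:paths} we let $\KL$ act on paths whose vertices are $2\times n$ matrices of zeros and ones, and whose steps move a single $1$ along a row. The dot multiplies a step by the number of its row, $0$ or $1$. All cups, caps and crossings act by one rule: replace a path by the sum of all paths with the same ends. The relations then take a few lines each. In Section~\ref{S:functor} we deform $x^2=0$ to $x^2=hx$. At $h=1$, paths become two-colorings of tangles, and the rule above says that a coloring of a circle extends uniquely over a disc. Since the relations are homogeneous, they pass from $h=1$ to $h=0$. The only outside input is Khovanov's construction of bimodules from tangles, which is needed to state the theorem.

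The proof in \cite{hs} consists of fifteen propositions. Most are divided into cases according to the weight, and some are divided again according to how a tangle closes up. Dranowski, Guo, Lauda and Manion \cite[\S6]{dglm} observe that over $\mathbb{F}_2$ each relation becomes an instance of Bar-Natan's local relations, and leave the cases to the reader. Mackaay \cite{m} treats the analogue for $\mathfrak{sl}_3$-foams. There are also versions with signs, valid outside characteristic two. Brundan and Stroppel \cite{bs} obtain an action of Rouquier's 2-category, which Brundan \cite{b2} later identified with that of Khovanov and Lauda. Lauda, Queffelec and Rose \cite{lqr} check the quiver Hecke relations on foams, weight by weight, and get the other relations from the extension theorem of Cautis and Lauda \cite{cl}. The present proof checks every relation directly, with no extension theorem, and never has to identify the surface given by a composite of generators. Its only division into cases by weight within a relation is the three-line table in Lemma~\ref{L:sums}.

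Several ingredients are borrowed. The deformation is Bar-Natan's \cite{bn}; it was diagonalized by Turner \cite{t}, following Lee \cite{lee}. Colorings of tangles and foams are used in \cite{bm,rw,row}, and Webster \cite{w} studies categorical actions by separating the eigenvalues of the dots. Our paths are essentially the oriented diagrams of \cite{bs}. Our formula for the crossing is of the kind found in orthogonal and seminormal forms \cite{b1,hm}, and matrices indexed by pairs of paths are familiar from Jones's graph planar algebras \cite{j}. Bubbles are encoded by a rational function as in \cite{bsw}. What appears to be new is the all-ones action of the whole 2-category, and its use to prove the theorem.

We do not reprove the signed results above. Nor do we revisit the action on graded category $\mathcal{O}$, a separate statement which \cite{hs} deduces from the flag variety computations of \cite{kl}.

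\section{Root data}

Fix $1\leq k<n$ and a field $\Bbbk$ of characteristic two. Let $\varepsilon_1,\ldots,\varepsilon_n$ be the standard orthonormal basis of $\Z^n$. Put $I^+=\{1,\ldots,n-1\}$ and $I=I^+\cup(-I^+)$. For $i\in I^+$ let $\af_i=\varepsilon_i-\varepsilon_{i+1}$ and $\af_{-i}=-\af_i$, and for $i,j\in I$ let $a_{ij}=(\af_i,\af_j)$. If $j\neq\pm i$, then $\af_i$ and $\af_j$ are linearly independent and $a_{ij}\in\{0,\pm1\}$.

The weight lattice is $P=\Z^n/\Z(1,\ldots,1)$. We identify the set $P(2\om_k)\subset P$ of weights of $V_{2\om_k}$ with the set of $\ld\in\{0,1,2\}^n$ whose entries add up to $2k$.

\section{The Khovanov-Lauda 2-category}\label{S:KL}

We recall \cite[Definition 3.1]{kl}, reduced modulo two, in notation close to that of \cite{hs}.

\subsection{The objects and 1-morphisms}
The objects are the weights $\ld\in P$. A sequence $\ui=(i_1,\ldots,i_r)$ in $I$ gives a 1-morphism $\E_\ui\cI_\ld=\E_{i_1}\cdots\E_{i_r}\cI_\ld$ from $\ld$ to $\ld+\af_{i_1}+\cdots+\af_{i_r}$, where $\cI_\ld$ is the identity. General 1-morphisms are direct sums of grading shifts of these.

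\subsection{The 2-morphisms}
We write $\circ$ for vertical composition, juxtaposition for horizontal composition, and $\bone_i$ for the identity of $\E_i$. The generators, for $i,j\in I$ of the same sign, are
\[
Y_i\colon\E_i\cI_\ld\to\E_i\cI_\ld,\qquad
\Psi_{i,j}\colon\E_i\E_j\cI_\ld\to\E_j\E_i\cI_\ld,
\]
\[
\Cup_i\colon\cI_\ld\to\E_{-i}\E_i\cI_\ld,\qquad
\Cap_i\colon\E_{-i}\E_i\cI_\ld\to\cI_\ld.
\]
Throughout, $m=(\af_i,\ld)$. The dot $Y_i$ has degree $2$, the crossing $\Psi_{i,j}$ has degree $-a_{ij}$, and the cup and cap have degree $1+m$.

Composing with a cup or cap moves an outermost factor $\E_j$ from the source of a 2-morphism to its target, or conversely, where it becomes $\E_{-j}$. We call this \emph{bending} a strand. Bending every strand once, all clockwise or all counterclockwise, gives the two \emph{mates} of a 2-morphism. The sideways crossings are defined by two bends:
\[
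\Psi_{i,-j}=(\bone_{-j}\bone_i\Cap_{-j})\circ(\bone_{-j}\Psi_{j,i}\bone_{-j})\circ(\Cup_j\bone_i\bone_{-j}).
\]

The \emph{bubble} $B_{i,r}$ is an endomorphism of $\cI_\ld$ of degree $2r$. For $r>m$ it is the \emph{real} bubble $\Cap_i\circ(\bone_{-i}Y_i^{r-m-1})\circ\Cup_i$. For $0\leq r\leq m$ it is the \emph{fake} bubble, defined in terms of real ones by
\begin{equation}\label{E:fake}
B_{i,0}=1,\qquad B_{i,r}=\sum_{t=1}^rB_{-i,t}B_{i,r-t}\quad(1\leq r\leq m).
\end{equation}

The relations are listed below. All summation indices are non-negative.

\subsection*{Isotopy relations} For $i,j\in I$ of the same sign:
\begin{enumerate}
\item[(R1)] $(\Cap_{-i}\bone_i)\circ(\bone_i\Cup_i)=\bone_i=(\bone_i\Cap_i)\circ(\Cup_{-i}\bone_i)$.
\item[(R2)] Both mates of $Y_i$ equal $Y_{-i}$, and both mates of $\Psi_{i,j}$ equal $\Psi_{-i,-j}$.
\end{enumerate}

\subsection*{$\mathfrak{sl}_2$ relations}
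\begin{enumerate}
\item[(R3)] For $i\in I$, a real bubble $B_{i,r}$ is $0$ if $r<0$ and is $1$ if $r=0$.
\item[(R4)] For $i\in I^+$, on $\cI_\ld\E_i$ and on $\E_i\cI_\ld$ respectively,
\begin{align*}
(\Cap_i\bone_i)\circ(\bone_{-i}\Psi_{i,i})\circ(\Cup_i\bone_i)&=\sum_{N+r=m}B_{i,r}Y_i^N,\\
(\bone_i\Cap_{-i})\circ(\Psi_{i,i}\bone_{-i})\circ(\bone_i\Cup_{-i})&=\sum_{N+r=-m}Y_i^NB_{-i,r}.
\end{align*}
\item[(R5)] For $i\in I$, on $\E_i\E_{-i}\cI_\ld$,
\[
\bone_i\bone_{-i}=\Psi_{-i,i}\circ\Psi_{i,-i}+\sum_{N+N'+r=m-1}(Y_i^N\bone_{-i})\circ\Cup_{-i}\circ B_{i,r}\circ\Cap_{-i}\circ(Y_i^{N'}\bone_{-i}).
\]
\end{enumerate}

\subsection*{Nil-Hecke and $R(\nu)$ relations}
\begin{enumerate}
\item[(R6)] For distinct $i,j\in I$ of the same sign, $\Psi_{-j,i}\circ\Psi_{i,-j}=\bone_i\bone_{-j}$.
\item[(R7)] For $i,j\in I^+$,
\[
\Psi_{j,i}\circ\Psi_{i,j}=\begin{cases}0&\text{if }i=j,\\ \bone_i\bone_j&\text{if }a_{ij}=0,\\ Y_i\bone_j+\bone_iY_j&\text{if }a_{ij}=-1.\end{cases}
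\]
\item[(R8)] For $i,j\in I^+$,
\[
(\bone_jY_i)\circ\Psi_{i,j}+\Psi_{i,j}\circ(Y_i\bone_j)=\dt_{ij}=(Y_j\bone_i)\circ\Psi_{i,j}+\Psi_{i,j}\circ(\bone_iY_j).
\]
\item[(R9)] For $i,j,l\in I^+$, the sum
\[
(\Psi_{j,l}\bone_i)\circ(\bone_j\Psi_{i,l})\circ(\Psi_{i,j}\bone_l)+(\bone_l\Psi_{i,j})\circ(\Psi_{i,l}\bone_j)\circ(\bone_i\Psi_{j,l})
\]
is the identity if $i=l$ and $a_{ij}=-1$, and is zero otherwise.
\end{enumerate}

\section{The Huerfano-Khovanov 2-category}\label{S:HK}

\subsection{The arc algebras}
Let $\A=\Bbbk[x]/(x^2)$, with $\deg1=-1$ and $\deg x=1$. The trace $\Tr(1)=0$, $\Tr(x)=1$ makes $\A$ a commutative Frobenius algebra. Let $\F$ be the corresponding two-dimensional TQFT. Cobordisms may carry dots, each of which acts as multiplication by $x$.

We use the following construction from \cite[\S2]{k}. For a flat tangle $T$ from $2u$ points to $2v$ points, let
\[
\F(T)=\bigoplus_{a,b}\F(\bar b\,T\,a)\{u\},
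\]
where $a$ and $b$ run over the crossingless matchings of $2u$ and $2v$ points, and $\bar b$ is the reflection of $b$. The identity tangle gives the arc algebra $H^u$, and $\F(T)$ is a graded $(H^v,H^u)$-bimodule. A cobordism $C$ from $T$ to $T'$, extended by the identity on $a$ and $\bar b$, induces a bimodule map $\F(C)$ of degree $u+v-\chi(C)$. These assignments form a 2-functor, under which stacking tangles corresponds to the tensor product of bimodules. A dot amounts to merging in a small circle labeled $x$. So the same holds for dotted cobordisms, with each dot adding $2$ to the degree.

\subsection{The objects}
For $\ld\in P(2\om_k)$, label $n$ points on a line by $\ld_1,\ldots,\ld_n$. Only points labeled $1$ serve as endpoints of tangles. If there are $2u$ of them, $\mathcal{C}_\ld$ is the category of finitely generated graded $H^u$-modules. For all other $\ld\in P$, put $\mathcal{C}_\ld=0$.

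\subsection{The 1-morphisms}
Suppose that $\ld$ and $\ld+\af_i$ lie in $P(2\om_k)$, and draw $\ld+\af_i$ above $\ld$. Each of the columns $|i|$ and $|i|+1$ contains exactly one point labeled $1$. Join these two points by an arc, which we call the \emph{active arc}. In every other column, join the points labeled $1$ vertically. This describes at once the four tangles $D_{\ld,i}$, $D^{\ld,i}$, $T_{\ld,i}$, $T^{\ld,i}$ of \cite[\S4.2]{hs}.

Stacking such tangles gives a tangle $T(\ui,\ld)$ for each sequence $\ui$, and $\bbE_\ui\bbI_\ld$ is the functor of tensoring with $\F(T(\ui,\ld))$. If some weight along the sequence lies outside $P(2\om_k)$, there is no tangle and the functor is zero.

\subsection{The 2-morphisms}\label{S:maps}
The maps of \cite[\S4.5]{hs} are induced by the following cobordisms, whenever their source and target are non-zero.
\begin{enumerate}
\item The map $y_i$ is a dot on the active arc.
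\item According as $m=-2$, $-1$ or $0$, the tangle for $\bbE_{-i}\bbE_i\bbI_\ld$ differs from the identity by an extra circle, an isotopy or a saddle. The maps $\cup_i$ and $\cap_i$ are correspondingly the birth and death of the circle, the isotopies, or the saddles.
\item The tangle for $\bbE_i\bbE_i\bbI_\ld$ has one circle, and $\psi_{i,i}$ is its death followed by its birth. On $\A$ this is the map $1\mapsto0$, $x\mapsto1$.
\item If $a_{ij}=0$, then $\psi_{i,j}$ is an isotopy. If $a_{ij}=-1$, the two tangles match the four endpoints in the three columns involved in the two possible ways, and $\psi_{i,j}$ is the saddle between them.
\end{enumerate}
A birth or death has degree $-1$ and a saddle has degree $1$, so the degrees agree with those of Section~\ref{S:KL}. A birth, a death, a saddle between pairs of arcs, and the surface swept out by an arc are all discs. Hence
\begin{equation}\label{E:discs}
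\text{the cobordisms for $\cup_i$, $\cap_i$ and $\psi_{i,j}$ are disjoint unions of discs.}
\end{equation}
Apart from their degrees, this is all we shall use about these cobordisms.

\section{The 2-category of paths}\label{S:paths}

\subsection{The objects and 1-morphisms}
A \emph{state} $\sigma$ is a $2\times n$ matrix of zeros and ones with $2k$ ones. Its rows are $\sigma^0$ and $\sigma^1$, and its \emph{weight} is $\sigma^0+\sigma^1\in P(2\om_k)$. We regard the row numbers $0,1$ as elements of $\Bbbk$. For $i\in I$ we have $(\af_i,\sigma^c)\in\{0,\pm1\}$. The vector $\sigma^c+\af_i$ consists of zeros and ones exactly when $c$ belongs to
\[
R_i(\sigma)=\{c\mid(\af_i,\sigma^c)=-1\}.
\]
In that case, adding $\af_i$ to row $c$ is an \emph{$i$-step in row $c$}. Its reverse is a $(-i)$-step in the same row. A \emph{path of type} $(i_1,\ldots,i_r)$ is a sequence of states joined by an $i_r$-step, then an $i_{r-1}$-step, and so on. Two paths are \emph{parallel} if they have the same first state and the same last state.

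To $\ld$ we attach the set of states of weight $\ld$. To $\E_\ui\cI_\ld$ we attach the $\Bbbk$-vector space with basis the paths of type $\ui$ starting in weight $\ld$.

\subsection{The 2-morphisms}
A 2-morphism is a linear map between two such spaces whose matrix entries vanish at non-parallel pairs of paths. Vertical composition is matrix multiplication. An entry of a horizontal composite is found by cutting both paths in two and multiplying the entries at the pieces.

Write $J$ for any 2-morphism whose entry at every parallel pair is $1$. We represent the generators of $\KL$, keeping their names, as follows:
\begin{equation}\label{E:model}
Y_i\text{ multiplies a step in row $c$ by $c$},\qquad \Cup_i=J,\quad\Cap_i=J,\quad\Psi_{i,j}=J.
\end{equation}

\subsection{The 2-morphism relations}
We check that the matrices \eqref{E:model} satisfy (R1)--(R9).

\subsection*{Isotopy relations}

\begin{prop}\label{P:isotopy}
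Relations {\rm(R1)} and {\rm(R2)} hold, and the sideways crossings equal $J$.
\end{prop}

\begin{proof}
A closed path of type $(-i,i)$ is a step followed by its reverse. A cup inserts such a pair in all possible ways, while a cap deletes such a pair and kills all other paths. Bending a strand therefore only relabels the entries of a matrix: the first or last step of one path is removed, and its reverse is attached to the same end of the other path. This is a bijection between parallel pairs, and it preserves the row of each step. So bending takes $J$ to $J$, and both mates of $Y_i$ are $Y_{-i}$. This proves (R2) and the last claim.

The composites in (R1) are bent cups, so they equal $J\colon\E_i\to\E_i$. This is the identity, since a step is determined by its ends.
\end{proof}

\subsection*{$\mathfrak{sl}_2$ relations}
Fix a state $\sigma$ of weight $\ld$, and write $R_i=R_i(\sigma)$. Define scalars $\beta_{i,r}$ by the expansion in $\Bbbk((z^{-1}))$ of
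\[
f_i(z)=z^{(\af_i,\sigma^0)}(z+1)^{(\af_i,\sigma^1)}=\sum_{r\in\Z}\beta_{i,r}z^{m-r}.
\]
Thus $\beta_{i,r}=0$ for $r<0$, and $\beta_{i,0}=1$. We use the convention $0^0=1$.

\begin{prop}\label{P:bubbles}
Every bubble $B_{i,r}$, real or fake, acts on $\sigma$ by $\beta_{i,r}$. In particular {\rm(R3)} holds.
\end{prop}

\begin{proof}
The real bubble with $N$ dots acts by $\sum_{c\in R_i}c^N$. The finite poles of $f_i$ are the points $c\in R_i$, and they are simple with residue $1$. So $f_i$ differs from $\sum_{c\in R_i}(z+c)^{-1}$ by a polynomial, and its coefficient of $z^{-N-1}$ is also $\sum_{c\in R_i}c^N$. This settles the real bubbles. Since $f_if_{-i}=1$, the $\beta_{i,r}$ satisfy the recursion \eqref{E:fake}, which settles the fake ones.
\end{proof}

\begin{lemma}\label{L:sums}
Let $i\in I$ and $c,d\in R_{-i}$. Then, in $\Bbbk$,
\[
\sum_{N+r=m}\beta_{i,r}c^N=|R_i|,\qquad\sum_{N+N'+r=m-1}\beta_{i,r}c^Nd^{N'}=\dt_{cd}+|R_i|.
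\]
\end{lemma}

\begin{proof}
We have $f_i=(z+c)(z+c+1)^{m-1}$ with $m\in\{0,1,2\}$, and $d=c$ unless $m=2$. Both sums can be read from the polynomial part $\sum_{N+r=m}\beta_{i,r}z^N$ of $f_i$:
\[
\begin{array}{c|c|c|c|c}
m&|R_i|&\text{polynomial part}&\text{first sum}&\text{second sum}\\\hline
0&1&1&1&0\\
1&0&z+c&0&1\\
2&0&z^2+z&0&c+d+1
\end{array}
\]
It remains to note that $c+d+1=\dt_{cd}$.
\end{proof}

\begin{prop}\label{P:sl2}
Relations {\rm(R4)} and {\rm(R5)} hold.
\end{prop}

\begin{proof}
Apply the first equation of (R4) to an $i$-step in row $c$ ending at $\sigma$, so that $c\in R_{-i}$. The cup produces $|R_i|$ terms. In each of them the cap selects a diagonal entry of $\Psi_{i,i}$, which is $1$. The left side therefore acts by $|R_i|$, and so does the right side by Lemma~\ref{L:sums}. In the same way, on an $i$-step starting at $\sigma$, both sides of the second equation act by $|R_{-i}|$; here we use the lemma for $-i$.

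For (R5), note that the entry of $\Psi_{-i,i}\circ\Psi_{i,-i}=J\circ J$ at a parallel pair is the number of paths of type $(-i,i)$ with the same ends. Suppose first that the two ends are different states. Then the two steps lie in different rows, which the ends determine, and they can be taken in either order. So there is exactly one path of each type and the entry is $1$, while the cap kills the remaining terms.

Suppose next that both ends are $\sigma$. The paths of type $(i,-i)$ are then indexed by $R_{-i}$, and those of type $(-i,i)$ by $R_i$. By Lemma~\ref{L:sums}, the $(c,d)$ entry of the right side of (R5) is $|R_i|+\dt_{cd}+|R_i|=\dt_{cd}$.
\end{proof}

\subsection*{Nil-Hecke and $R(\nu)$ relations}
Let $s$ be the operator on two-step paths which performs the two steps in the opposite order, each keeping its label and its row. It gives zero if the result is not a path.

\begin{lemma}\label{L:swap}
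Let $i,j\in I$ with $j\neq-i$. Consider a path of type $(i,j)$, with its $i$-step in row $c$ and its $j$-step in row $d$.
\begin{enumerate}
\item If $i=j$, then $c\neq d$.
\item The path is killed by $s$ if and only if $a_{ij}=-1$ and $c=d$. Hence $s^2$ acts on it by $c+d$ if $a_{ij}=-1$, and by $1$ otherwise.
\item We have $\Psi_{i,j}=s+\dt_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Steps in different rows can always be exchanged. If $c=d$ and the path starts at $\sigma$, then $(\af_j,\sigma^c)=-1$ and $(\af_i,\sigma^c)=-1-a_{ij}$. The latter is at least $-1$, so $a_{ij}$ is $0$ or $-1$, and the steps can be exchanged exactly when $a_{ij}=0$. This proves (1) and (2).

If $i\neq j$, the ends of the path determine $c$ and $d$, because $\af_i$ and $\af_j$ are independent. So the only possible parallel path of type $(j,i)$ is the exchanged one. If $i=j$, the parallel paths are the given path and the exchanged one. This proves (3).
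\end{proof}

\begin{prop}\label{P:KLR}
Relations {\rm(R6)--(R9)} hold.
\end{prop}

\begin{proof}
By Lemma~\ref{L:swap}, $\Psi_{j,i}\circ\Psi_{i,j}=s^2+\dt_{ij}$ whenever $j\neq-i$. This gives (R7). It also gives (R6), since $a_{i,-j}\geq0$ there.

Since $s$ preserves the row of each step, its contributions to (R8) cancel. What is left of either side is $\dt_{ij}(c+d)=\dt_{ij}$.

In (R9) we may assume that $i,j,l$ are not all equal, as two rows do not allow three consecutive $i$-steps. Let $s_1$ and $s_2$ denote $s$ applied to the left and to the right pair of steps. Each of $s_1s_2s_1$ and $s_2s_1s_2$ exchanges every pair of steps once. By Lemma~\ref{L:swap}(2), whether an exchange gives zero depends only on the labels and rows of the pair. Hence $s_1s_2s_1=s_2s_1s_2$. At most one of $\dt_{ij},\dt_{il},\dt_{jl}$ is non-zero, so the sum in (R9) is
\[
(s_1+\dt_{jl})(s_2+\dt_{il})(s_1+\dt_{ij})+(s_2+\dt_{ij})(s_1+\dt_{il})(s_2+\dt_{jl})=\dt_{il}(s_1^2+s_2^2).
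\]
On a path of type $(i,j,i)$ with rows $c_1,c_2,c_3$, this acts by $0$ if $a_{ij}=0$ and by $c_1+c_3$ if $a_{ij}=-1$. Finally $c_1+c_3=1$: after an $i$-step its row pairs to $1$ with $\af_i$, and a single $j$-step cannot lower this to $-1$.
\end{proof}

\section{The 2-functor $\Omega_{k,n}$}\label{S:functor}

\subsection{Colorings}
A \emph{coloring} of a tangle or a cobordism is a locally constant function on it with values in $\{0,1\}\subset\Bbbk$. For a dotted cobordism $C$ from $T$ to $T'$, let $M(C)$ be the following matrix over $\Bbbk$. Its entry at a pair of colorings of $T'$ and $T$ is the number of colorings of $C$ which extend both and take the value $1$ at every dot. Gluing colorings shows that $M$ takes composition of cobordisms to matrix multiplication, and that entries multiply when tangles are stacked.

Let $h$ be a variable of degree $2$. We extend $M$ to $\Bbbk[h]$-linear combinations of dotted cobordisms by setting $h=1$, and we extend $\F$ by setting $h=0$.

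\begin{lemma}\label{L:deform}
Let $Z$ be a homogeneous $\Bbbk[h]$-linear combination of dotted cobordisms from $T$ to $T'$. If $M(Z)=0$, then $\F(Z)=0$.
\end{lemma}

\begin{proof}
When $Z$ is closed up by matchings $a$ and $\bar b$, each entry of its new matrix is zero or an entry of $M(Z)$. So we may assume that $T$ and $T'$ are closed.

Let $\F_h$ be the graded TQFT over $\Bbbk[h]$ given by the Frobenius algebra $\Bbbk[h][x]/(x^2+hx)$, with $\Tr(1)=0$ and $\Tr(x)=1$. Its comultiplication is
\[
\Delta(1)=1\otimes x+x\otimes1+h\,1\otimes1,\qquad\Delta(x)=x\otimes x.
\]
At $h=0$ it is $\F$. At $h=1$, the basis $e_0=1+x$, $e_1=x$ satisfies
\[
e_ce_d=\dt_{cd}e_c,\quad\Delta(e_c)=e_c\otimes e_c,\quad1=e_0+e_1,\quad\Tr(e_c)=1,\quad xe_c=ce_c.
\]
These are the matrices $M$ of a merge, a split, a birth, a death and a dot. Hence $\F_h$ agrees with $M$ at $h=1$, and $\F_h(Z)$ vanishes there. In the bases of tensor products of $1$ and $x$, each entry of $\F_h(Z)$ is a scalar times a power of $h$, by homogeneity. Therefore $\F_h(Z)=0$, and we may set $h=0$.
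\end{proof}

Let $\ell(i,\ld)$ be the sum of the first $|i|$ entries of $\ld$ or of $\ld+\af_i$, whichever sum is smaller.

\begin{lemma}\label{L:color}
Paths of type $\ui$ starting in weight $\ld$ correspond bijectively to colorings of $T(\ui,\ld)$, in such a way that:
\begin{enumerate}
\item two paths are parallel if and only if their colorings agree at all endpoints;
\item an $i$-step in row $c$ starting in weight $\mu$ gives its active arc the color $c+\ell(i,\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A state of weight $\ld$ amounts to a choice, for each $p$ with $\ld_p=1$, of the row $c_p$ containing the $1$ in column $p$. Give the point $p$ the color $c_p+\ld_1+\cdots+\ld_{p-1}$. This identifies states of weight $\ld$ with colorings of the points labeled $1$. It now suffices to treat a single step, and by reflection we may assume $i>0$. Put $\ell=\ell(i,\ld)=\ld_1+\cdots+\ld_i$.

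Let $\sigma$ and $\tau$ be any states of weights $\ld$ and $\ld+\af_i$. Their colors match along the vertical arcs exactly when $\sigma$ and $\tau$ agree outside columns $i$ and $i+1$. In passing from $\sigma$ to $\tau$, column $i$ gains a $1$ in some row $c$, and column $i+1$ loses a $1$ in some row $d$.

In column $i$, the active arc ends at the top if $\ld_i=0$ and at the bottom if $\ld_i=1$. In both cases the $1$ at that end lies in row $c+\ld_i$, so the color is $c+\ell$. In column $i+1$, the arc ends at the bottom if $\ld_{i+1}=1$, with color $d+\ell$. It ends at the top if $\ld_{i+1}=2$, with color $(d+1)+(\ell+1)=d+\ell$.

Thus the colors extend over the tangle exactly when $c=d$ and the other columns agree. This says that $\sigma\to\tau$ is an $i$-step in row $c$, and the active arc then has color $c+\ell$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Hill and Sussan]
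There is a degree-preserving $\Bbbk$-linear 2-functor $\Omega_{k,n}\colon\KL\to\HK_{k,n}$ which sends
\begin{enumerate}
\item the object $\ld$ to $\mathcal{C}_\ld$;
\item the 1-morphisms $\cI_\ld$ and $\E_i\cI_\ld$ to $\bbI_\ld$ and $\bbE_i\bbI_\ld$;
\item the 2-morphisms $Y_i$, $\Psi_{i,j}$, $\Cup_i$, $\Cap_i$ to $y_i$, $\psi_{i,j}$, $\cup_i$, $\cap_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assign to $\Psi_{i,j}$, $\Cup_i$ and $\Cap_i$ the cobordisms of Section~\ref{S:maps}. Assign to $Y_i$, acting on $\E_i\cI_\ld$, the combination
\[
(\text{dot on the active arc})+\ell(i,\ld)\,h\cdot(\text{identity}).
\]
These have the correct degrees, and $\F$ takes them to the maps in (3).

We claim that, under Lemma~\ref{L:color}, $M$ takes them to the matrices \eqref{E:model}. For $Y_i$, a step in row $c$ is multiplied by $(c+\ell(i,\ld))+\ell(i,\ld)=c$. Let $C$ be any of the other cobordisms. Its boundary consists of its source, its target, and segments joining their corresponding endpoints. So colorings of the source and target combine to a coloring of $\partial C$ exactly when the two paths are parallel. By \eqref{E:discs}, every coloring of $\partial C$ extends uniquely to $C$. Hence $M(C)=J$, which proves the claim.

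Now take a relation of $\KL$, expand its fake bubbles by \eqref{E:fake}, and move all terms to one side. Discard the terms which pass through a weight outside $P(2\om_k)$; they vanish both on paths and in $\HK_{k,n}$. The rest give a homogeneous combination $Z$ of dotted cobordisms. By the claim and Propositions~\ref{P:isotopy}--\ref{P:KLR}, $M(Z)=0$. By Lemma~\ref{L:deform}, $\F(Z)=0$. So the relation holds in $\HK_{k,n}$.
\end{proof}

\begin{remark}
The case $n=2$, $\ld=(0,2)$ shows why the dot must be corrected by $\ell h$. The tangle for $\bbE_1\bbE_1\bbI_\ld$ is a circle, and its two colorings correspond to the two orders in which the rows can move. Both active arcs lie on this circle, so they have the same color, although the two steps lie in different rows. The values $\ell=0$ and $\ell=1$ for the two steps make up the difference.
\end{remark}

\end{document}
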